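\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{c_{\parallel}}
\newcommand{\cn}{c_{\perp}}
\newcommand{\En}{\mathcal{E}_h}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{From the $N$-link filament to classical elastohydrodynamics:\\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flexible filament in a viscous fluid is often simulated as a chain of $N$ rigid links joined by torsional springs. Alouges, Lefebvre-Lepot, Levillain and Moreau proved that, for planar motion and Resistive Force Theory, the solutions of this model converge along a subsequence to a solution of the classical elastohydrodynamics equations. We give a shorter and more elementary proof of their theorem. The discrete forces and moments are written exactly in terms of the shape and the velocity of the chain, using only integration and averaging over the links. The convergence of the shape is obtained separately at each time. As a result, two a priori bounds suffice, and the limit is taken with nothing more than weak compactness in Hilbert spaces and dominated convergence. The same formulation gives the well-posedness of the discrete model in a few lines.
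\end{abstract}

\textbf{Keywords:} inextensible filament, Resistive Force Theory, $N$-link model, virtual power, weak convergence.

\section{Introduction}

At the scale of a flagellum or a cilium, inertia is negligible, and the motion of an elastic filament results from a balance between bending and viscous drag. The standard description treats the filament as an inextensible Euler--Bernoulli rod \cite{Antman} and computes the drag by Resistive Force Theory \cite{GH}. A popular alternative, the $N$-link model \cite{ADGZ,MGG}, replaces the rod by a chain of rigid segments. Inextensibility then holds by construction, and only finitely many degrees of freedom remain.

For the continuous equations, Mori and Ohm \cite{MO} proved local well-posedness, and global well-posedness for small data. Albritton and Ohm \cite{AO} later obtained global well-posedness in $H^2$ from the gradient flow structure. The passage from chains to rods is well understood in statics, where it is a matter of $\Gamma$-convergence \cite{BNR,ADS,EGW}. For the viscous dynamics, it was established by Alouges, Lefebvre-Lepot, Levillain and Moreau \cite{ALLM}, whose proof is the only one we are aware of. It involves seven interpolants, seven uniform bounds and eight convergence statements. Its compactness comes from the Rellich--Kondrachov theorem, the compact embedding of $BV$ in $L^p$, and the Aubin--Lions--Simon theorem.

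This paper gives a simpler proof of the convergence theorem of \cite{ALLM} (Theorem~\ref{thm:cv}). To be self-contained, we also reprove the two results that accompany it there: the well-posedness of the discrete model (Theorem~\ref{thm:wp}) and the existence of solutions to the continuous one (Corollary~\ref{cor}). None of the results cited above is used in the proofs.

As in \cite{ALLM}, the starting point is the dissipation of energy. The simplification comes from two observations. First, the discrete balance laws are \emph{exactly} the continuous ones averaged over each link, provided the contact force inside a link is computed from the drag instead of being interpolated. There is then no remainder to estimate, and forces and moments converge as soon as velocities converge weakly and tangents converge pointwise. Second, no compactness in time is needed for the tangents. Weak convergence in $H^1$ of space-time already identifies the limit curve at \emph{every} time, and at a fixed time the bound on the bending energy forces the tangents to converge.

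Section~\ref{sec:form} presents the two models, the integral expression of the discrete one, and the results. Section~\ref{sec:energy} derives the energy identity from the principle of virtual power. Section~\ref{sec:proofs} contains the remaining proofs, and Section~\ref{sec:disc} compares the argument with that of \cite{ALLM} and indicates its limits.

\section{Problem formulation and main results}\label{sec:form}

We write $e(\theta)=(\cos\theta,\sin\theta)^\intercal$. For $u,v\in\R^2$, we denote by $u^\perp$ the rotation of $u$ by $\pi/2$, and we set $u\times v=u^\perp\cdot v$. Moments are normal to the plane of motion and are treated as scalars. A dot denotes the time derivative, and $Q_T=[0,T]\times[0,L]$.

\subsection{Continuous model}

Fix a length $L>0$, a bending stiffness $E>0$ and drag coefficients $\ct,\cn>0$. For a unit vector $u$, the resistance matrix
\[
D(u)=\cn I+(\ct-\cn)\,uu^\intercal
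\]
is symmetric, with $D(u)u=\ct u$ and $D(u)u^\perp=\cn u^\perp$. It is the matrix $-\mathbf C(u)$ of \cite{ALLM}. The position $r(t,s)\in\R^2$, the contact force $n(t,s)\in\R^2$ and the moment $m(t,s)\in\R$ of a filament with free ends satisfy
\begin{equation}\label{eq:cont}
\left\{
\begin{aligned}
&n_s=D(r_s)\,\dot r,\\
&m_s+r_s\times n=0,\\
&n=0,\quad m=0\qquad\text{at } s=0 \text{ and } s=L,\\
&m=E\theta_s=E\,r_s\times r_{ss},\\
&|r_s|=1.
\end{aligned}
\right.
\end{equation}
Here $\theta(t,\cdot)$ is any continuous angle such that $r_s=e(\theta)$.\footnote{In \cite{ALLM} the law $m=E\theta_s$ is also written with $r_{ss}\times r_s$. With the usual orientation, $\theta_s$ equals $r_s\times r_{ss}$, and $m=E\theta_s$ is the law that matches the springs of the discrete model.}

\subsection{$N$-link model}

Let $h=L/N$ and $s_i=(i-1)h$. The links are $L_i=[s_i,s_{i+1})$ for $i<N$, and $L_N=[s_N,L]$. A configuration is a vector $X=(\theta_1,\dots,\theta_N,r_1)\in\R^{N+2}$. It determines the directions $u_i=e(\theta_i)$, the nodes $r_{i+1}=r_i+hu_i$ and the midpoints $r_{i+1/2}=(r_i+r_{i+1})/2$. With nodal forces $n_i$ and moments $m_i$, the model of \cite{ALLM} reads
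\begin{subequations}\label{eq:disc}
\begin{align}
&n_{i+1}-n_i=h\,D(u_i)\,\dot r_{i+1/2}, &&1\le i\le N,\label{eq:force}\\
&m_{i+1}-m_i+h\,u_i\times\frac{n_i+n_{i+1}}2-\frac{h^3}{12}\cn\dot\theta_i=0, &&1\le i\le N,\label{eq:moment}\\
&n_{N+1}=0,\quad m_{N+1}=0,\label{eq:bcL}\\
&n_1=0,\quad m_1=0,\label{eq:bc0}\\
&m_i=\frac Eh(\theta_i-\theta_{i-1}), &&2\le i\le N.\label{eq:spring}
\end{align}
\end{subequations}

Let $r^h$, $n^h$, $m^h$ be the continuous functions of $s$ that are affine on each link and take the values $r_i$, $n_i$, $m_i$ at $s_i$. We set $r^h_s=u_i$ at every point of $L_i$. The discrete curvature $\kappa^h$ equals $(\theta_{i+1}-\theta_i)/h$ on $L_i$ for $i<N$, and $0$ on $L_N$. The bending energy is
\[
\En(X)=\frac E{2h}\sum_{i=2}^N(\theta_i-\theta_{i-1})^2=\frac E2\|\kappa^h\|_{L^2(0,L)}^2 .
\]

\subsection{Integral expression}

We use two linear operators acting in the variable $s$, namely integration from the end $s=L$ and averaging over the links:
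\[
(Jg)(s)=-\int_s^L g,\qquad\qquad P_hg=\frac1h\int_{L_i}g\quad\text{on } L_i .
\]
Thus $Jg$ is the primitive of $g$ that vanishes at $L$. The first two lines of \eqref{eq:cont}, together with the conditions at $s=L$, say that
\begin{equation}\label{eq:contint}
n=J\big(D(r_s)\,\dot r\big),\qquad m=-J(r_s\times n).
\end{equation}
The discrete balance laws have the same form.

\begin{lemma}[Balance laws]\label{lem:int}
Let $t\mapsto X(t)$ be of class $C^1$, and set $f^h=D(r^h_s)\,\dot r^h$ and $p^h=Jf^h$. Then \eqref{eq:force}--\eqref{eq:bcL} hold if and only if
\begin{equation}\label{eq:int}
n^h=JP_hf^h,\qquad m^h=-JP_h(r^h_s\times p^h).
\end{equation}
In that case $p^h(s_i)=n_i$ for all $i$.
\end{lemma}

\begin{proof}
Since $\dot u_i=\dot\theta_iu_i^\perp$ and $D(u_i)u_i^\perp=\cn u_i^\perp$, we have on $L_i$
\[
f^h=D(u_i)\,\dot r_{i+1/2}+\cn\dot\theta_i\Big(s-\frac{s_i+s_{i+1}}2\Big)u_i^\perp .
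\]
The last term has mean zero on $L_i$. So \eqref{eq:force} means $n^h_s=P_hf^h$, and with $n_{N+1}=0$ this is the first formula in \eqref{eq:int}. When it holds, $p^h-n^h=J(f^h-P_hf^h)$ vanishes at every node and equals $-\frac12\cn\dot\theta_i(s-s_i)(s_{i+1}-s)\,u_i^\perp$ on $L_i$. Hence
\[
\int_{L_i}u_i\times p^h\dd s=h\,u_i\times\frac{n_i+n_{i+1}}2-\frac{h^3}{12}\cn\dot\theta_i .
\]
So \eqref{eq:moment} means $m^h_s=-P_h(r^h_s\times p^h)$, and with $m_{N+1}=0$ this is the second formula.
\end{proof}

\subsection{Main results}

\begin{theorem}[Well-posedness of the $N$-link model]\label{thm:wp}
For every $X^0\in\R^{N+2}$, System \eqref{eq:disc} has exactly one solution with $X\in C^1(\R_+)$ and $X(0)=X^0$. The functions $X$, $n_i$ and $m_i$ are smooth.
\end{theorem}

\begin{theorem}[Convergence]\label{thm:cv}
Let $T>0$. For each $N\ge1$, consider a solution of \eqref{eq:disc}. Assume that, for some function $r^0$ and some constant $C^0$ independent of $N$,
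\begin{equation}\label{eq:hyp}
r^h(0,\cdot)\xrightarrow[N\to\infty]{}r^0\ \text{ in } L^2(0,L),\qquad \En(X(0))\le C^0 .
\end{equation}
Then there are $r\in H^1(Q_T)\cap L^\infty(0,T;H^2(0,L))$ and $n,m\in L^2(0,T;H^1(0,L))$ such that, along a subsequence,
\begin{align*}
&r^h\wto r &&\text{weakly in } H^1(Q_T),\\
&n^h\wto n,\quad m^h\wto m &&\text{weakly in } L^2(0,T;H^1(0,L)),\\
&r^h_s\to r_s &&\text{at every point of } Q_T .
\end{align*}
The triple $(r,n,m)$ satisfies \eqref{eq:cont} almost everywhere, and $r(0,\cdot)=r^0$.
\end{theorem}

This contains \cite[Theorem 2.2]{ALLM}. That statement also assumes $r^0\in C^2$, gives $r\in L^2(0,T;H^2(0,L))$, and does not include the pointwise convergence of the tangents.

\begin{corollary}[Existence for the continuous model]\label{cor}
Let $T>0$ and $r^0\in H^2(0,L)$ with $|r^0_s|=1$. Then \eqref{eq:cont} has a solution with initial condition $r^0$ in the spaces of Theorem~\ref{thm:cv}.
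\end{corollary}

All three results remain true if the end $s=0$ is pinned or clamped; see Remark~\ref{rem:bc}.

\section{Energy dissipation}\label{sec:energy}

Given a configuration $X$ and a vector $Y=(\omega_1,\dots,\omega_N,b)\in\R^{N+2}$, let $V_Y$ be the continuous function on $[0,L]$ defined by
\[
V_Y(0)=b,\qquad \partial_sV_Y=\omega_iu_i^\perp\quad\text{on } L_i .
\]
This is the velocity of the chain when $X$ varies at the rate $Y$. In particular, $\dot r^h=V_{\dot X}$.

By Lemma~\ref{lem:int}, any $C^1$ path $X$ determines unique forces and moments satisfying \eqref{eq:force}--\eqref{eq:bcL}. The remaining equations are the principle of virtual power.

\begin{proposition}[Virtual power and dissipation]\label{prop:vp}
A $C^1$ path $X$, with these forces and moments, solves \eqref{eq:disc} if and only if at each time
\begin{equation}\label{eq:vp}
\int_0^LD(r^h_s)\,\dot r^h\cdot V_Y\dd s+\nabla\En(X)\cdot Y=0\qquad\text{for all } Y\in\R^{N+2}.
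\end{equation}
Consequently, every solution satisfies
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\En(X)+\int_0^LD(r^h_s)\,\dot r^h\cdot\dot r^h\dd s=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $D(r^h_s)\,\dot r^h=p^h_s$, with $p^h(0)=n_1$ and $p^h(L)=0$. An integration by parts and \eqref{eq:int} give
\[
\int_0^Lp^h_s\cdot V_Y\dd s=-n_1\cdot b-\sum_{i=1}^N\omega_i\int_{L_i}u_i\times p^h\dd s=-n_1\cdot b+\sum_{i=1}^N\omega_i(m_{i+1}-m_i).
\]
Summing by parts with $m_{N+1}=0$, we find that the left-hand side of \eqref{eq:vp} equals
\begin{equation}\label{eq:res}
-n_1\cdot b-m_1\omega_1+\sum_{i=2}^N\Big(\frac Eh(\theta_i-\theta_{i-1})-m_i\Big)(\omega_i-\omega_{i-1}).
\end{equation}
The quantities $b$, $\omega_1$ and $\omega_i-\omega_{i-1}$ can be chosen independently. So \eqref{eq:res} vanishes for all $Y$ exactly when \eqref{eq:bc0} and \eqref{eq:spring} hold. The choice $Y=\dot X$ gives \eqref{eq:energy}.
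\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:wp}}

Define a symmetric matrix $G(X)$ by $Y\cdot G(X)Z=\int_0^LD(r^h_s)V_Y\cdot V_Z\dd s$. It is positive definite because $Y\mapsto V_Y$ is injective. It is also smooth in $X$, independent of $r_1$ and $2\pi$-periodic in each $\theta_i$. Hence $G^{-1}$ is smooth and bounded. By Proposition~\ref{prop:vp}, System \eqref{eq:disc} is equivalent to
\[
\dot X=-G(X)^{-1}\nabla\En(X).
\]
Since $\nabla\En$ is linear, this vector field is smooth and grows at most linearly. The Cauchy--Lipschitz theorem and Gr\"onwall's lemma give a unique global solution, which is smooth. So are $n_i$ and $m_i$, by \eqref{eq:int}. \qed

\subsection{Proof of Theorem \ref{thm:cv}}

We begin with a lemma in which time plays no role. It is a form of the compactness property familiar from the static theory \cite{BNR,ADS,EGW}.

\begin{lemma}[Limits of chains]\label{lem:static}
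Consider a sequence of configurations with $h\to0$, such that $\kappa^h$ is bounded in $L^2(0,L)$ and $r^h\wto r$ weakly in $L^2(0,L)$. Then $r_s=e(\theta)$ for some $\theta\in H^1(0,L)$. Moreover, along the whole sequence,
\[
r^h_s(s)\to r_s(s)\ \text{ for every } s\in[0,L],\qquad \kappa^h\wto\theta_s=r_s\times r_{ss}\ \text{ weakly in } L^2(0,L).
\]
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\kappa^h$ has a weak limit $\kappa$ in $L^2(0,L)$ and $\theta_1$ has a limit $\alpha$ modulo $2\pi$. Set $\theta(s)=\alpha+\int_0^s\kappa$. Fix $s$, and let $L_i$ be the link containing it. The indicator function of $(0,s_i)$ tends to that of $(0,s)$ in $L^2(0,L)$, so
\[
r^h_s(s)=e\Big(\theta_1+\int_0^{s_i}\kappa^h\Big)\longrightarrow e(\theta(s)).
\]
This convergence is bounded, and $r^h_s\to r_s$ in the sense of distributions. Hence $r_s=e(\theta)$, so that $r_{ss}=\kappa\,r_s^\perp$ and $\kappa=r_s\times r_{ss}$. The two limits $e(\theta)$ and $\kappa$ are thus determined by $r$ alone, and the whole sequence converges to them.
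\end{proof}

We now prove the theorem. Integrating \eqref{eq:energy} and using \eqref{eq:hyp}, we obtain the only two estimates we need:
\begin{equation}\label{eq:bounds}
\sup_{0\le t\le T}\|\kappa^h(t)\|_{L^2(0,L)}^2\le\frac{2C^0}E,\qquad \|\dot r^h\|_{L^2(Q_T)}^2\le\frac{C^0}{\min(\ct,\cn)} .
\end{equation}

\medskip
\noindent\textbf{Shape and initial condition.}
Since $|r^h_s|=1$ and $r^h(t)=r^h(0)+\int_0^t\dot r^h$, the sequence $(r^h)$ is bounded in $H^1(Q_T)$. Choose a subsequence such that $r^h\wto r$ weakly in $H^1(Q_T)$. Everything below holds along this same subsequence.

For each $t\in[0,T]$, the trace $w\mapsto w(t,\cdot)$ is a bounded linear map from $H^1(Q_T)$ to $L^2(0,L)$. Hence $r^h(t)\wto r(t)$ weakly in $L^2(0,L)$ for every $t$, and in particular $r(0)=r^0$.

Lemma~\ref{lem:static} therefore applies at every time. It shows that $r(t)\in H^2(0,L)$, that $|r_s|=1$, and that
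\[
r^h_s\to r_s\ \text{ at every point of } Q_T,\qquad \kappa^h(t)\wto\kappa(t)\ \text{ weakly in } L^2(0,L)\text{ for every } t,
\]
where $\kappa=\theta_s=r_s\times r_{ss}$. The first bound in \eqref{eq:bounds} passes to the weak limit, and $|r_{ss}|=|\kappa|$, so $r\in L^\infty(0,T;H^2(0,L))$. The same bound and dominated convergence in $t$ give
\begin{equation}\label{eq:kappa}
\kappa^h\wto\kappa\quad\text{weakly in } L^2(Q_T).
\end{equation}

\medskip
\noindent\textbf{Balance laws and boundary conditions.}
Each operation in \eqref{eq:int} preserves weak convergence. More precisely, if $g^h\wto g$ weakly in $L^2(Q_T)$, then:
\begin{enumerate}
\item[(i)] $A^hg^h\wto Ag$ in $L^2(Q_T)$, for any uniformly bounded matrix fields $A^h$ converging pointwise to $A$;
\item[(ii)] $P_hg^h\wto g$ in $L^2(Q_T)$;
\item[(iii)] $Jg^h\wto Jg$ in $L^2(0,T;H^1(0,L))$.
\end{enumerate}
For (i) and (ii), move the operator onto a test function $\varphi\in L^2(Q_T)$. We have $(A^h)^\intercal\varphi\to A^\intercal\varphi$ strongly, by dominated convergence. The $P_h$ are orthogonal projections, and $P_h\varphi\to\varphi$ strongly, as is clear for continuous $\varphi$ and follows in general by density. Property (iii) holds because $J$ is a bounded linear map between these two spaces.

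Define $n$ and $m$ from $r$ by \eqref{eq:contint}. By (i), $f^h=D(r^h_s)\,\dot r^h\wto D(r_s)\,\dot r$. Applying (i)--(iii) to the formulas of Lemma~\ref{lem:int}, we obtain in turn
\[
p^h=Jf^h\wto n,\qquad n^h=JP_hf^h\wto n,\qquad m^h=-JP_h(r^h_s\times p^h)\wto m,
\]
weakly in $L^2(0,T;H^1(0,L))$. The two balance laws and the conditions at $s=L$ hold by the definition of $n$ and $m$. The conditions at $s=0$ pass to the limit, because the trace at $s=0$ is a bounded linear map from $L^2(0,T;H^1(0,L))$ to $L^2(0,T)$.

\medskip
\noindent\textbf{Constitutive law.}
By \eqref{eq:spring} and \eqref{eq:bcL}, $E\kappa^h=m_{i+1}$ on $L_i$ for every $i$. Hence $|m^h-E\kappa^h|\le h|m^h_s|$. The sequence $(m^h_s)$ converges weakly in $L^2(Q_T)$, so it is bounded, and $m^h-E\kappa^h\to0$ in $L^2(Q_T)$. With \eqref{eq:kappa}, this gives $m=E\kappa$, the last equation of \eqref{eq:cont} left to check. \qed

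\subsection{Proof of Corollary \ref{cor}}

Write $r^0_s=e(\theta^0)$ with $\theta^0\in H^1(0,L)$, and take $r_1(0)=r^0(0)$ and $\theta_i(0)=\theta^0(s_i)$. The Cauchy--Schwarz inequality on each link gives
\[
\En(X(0))\le\frac E2\|\theta^0_s\|_{L^2(0,L)}^2,\qquad |r^h_s(0,s)-r^0_s(s)|\le\sqrt h\,\|\theta^0_s\|_{L^2(0,L)} .
\]
Since $r^h(0,0)=r^0(0)$, it follows that $r^h(0,\cdot)\to r^0$ uniformly. So \eqref{eq:hyp} holds, and Theorems~\ref{thm:wp} and~\ref{thm:cv} apply. \qed

\begin{remark}[Pinned and clamped ends]\label{rem:bc}
For a pinned end, \eqref{eq:bc0} is replaced by $\dot r_1=0$, $m_1=0$; let then $S=\{Y: b=0\}$. For a clamped end, it is replaced by $\dot r_1=0$, $\dot\theta_1=0$; let then $S=\{Y: b=0,\ \omega_1=0\}$. In both cases, \eqref{eq:res} shows that the system is equivalent to $\dot X\in S$ together with \eqref{eq:vp} for all $Y\in S$. So \eqref{eq:energy} still holds, and Theorem~\ref{thm:wp} follows by restricting $G$ to $S$.

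In Theorem~\ref{thm:cv}, only the conditions at $s=0$ change. Since $|r^h_s|=1$, the convergence $r^h(t)\wto r(t)$ holds in $H^1(0,L)$. Thus $r(t,0)=\lim r^h(t,0)$ does not depend on $t$. In the pinned case, $m(t,0)=0$ is obtained as before. In the clamped case, $r_s(t,0)=\lim r^h_s(t,0)$ does not depend on $t$. The proof of Corollary~\ref{cor} is unchanged.
\end{remark}

\section{Discussion}\label{sec:disc}

We have derived the convergence of the $N$-link model from the two bounds \eqref{eq:bounds}, the exact formulas \eqref{eq:int} and a lemma on chains at rest. We close by describing what is inherited from earlier work and what remains outside the scope of the argument.

\paragraph{Relation to the original proof.}
The statements, and the strategy of combining dissipation with compactness, are due to \cite{ALLM}. Identity \eqref{eq:energy} is their Proposition 3.1, with their two dissipation terms merged into one integral. They also use link averages of test functions, and they compare the piecewise affine and piecewise constant moments as we do in our last step.

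The difference lies in what no longer has to be proved. Because of \eqref{eq:int}, we need no separate estimate on $n^h$, on $m^h$, or on the term $h^3\cn\dot\theta_i/12$. Because Lemma~\ref{lem:static} is applied at each time, we need no $BV$ or $H^{-1}$ bound on the tangent or its time derivative, no smoothed copy of the chain, and no Aubin--Lions--Simon theorem.

\paragraph{Variational structure.}
Integrating the balance laws over the links is how the model is derived \cite{ADGZ,MGG}, and Lemma~\ref{lem:int} simply keeps these integrals unevaluated. Formulation \eqref{eq:vp} is the classical Rayleigh description of overdamped motion, and is the discrete counterpart of the gradient flow in \cite{AO}. The matrix $G$ already appears in the energy identity of \cite{ALLM}, although well-posedness is proved there by analysing a larger block system. Its positivity as a Gram matrix is used for three links in \cite{ANZ}.

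\paragraph{Other drag laws.}
Once the model is written as \eqref{eq:int}, \eqref{eq:bc0} and \eqref{eq:spring}, the proofs use only that $D(u)$ is symmetric, positive definite and smooth on the unit circle. They therefore cover any local drag law with these properties. Non-local hydrodynamics would require new arguments, both for the coercivity of the dissipation and for the weak convergence of $f^h$.

\paragraph{Uniqueness and rates.}
The proof shows that every weak cluster point of $(r^h)$ in $H^1(Q_T)$ solves \eqref{eq:cont}. The whole sequence therefore converges whenever the solution is unique in the class of Theorem~\ref{thm:cv}. We do not address uniqueness, for which we refer to \cite{MO,AO}, and the argument gives no rate of convergence.

\end{document}
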